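\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TR}{T^{\rm R}}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title{Boltzmann-equation derivation of the local equilibrium Carnot cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the endoreversibility of a gas engine from the nonlinear Boltzmann equation, without assuming local equilibrium.
A hard-sphere gas in $d\ge2$ dimensions is enclosed between a piston and a thermal wall, with piston speed and wall accommodation coefficient both of a small order $\eps$.
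For any fixed Knudsen number, compression ratio and reservoir temperatures, we prove that the gas has an attracting limit cycle within $O(\eps)$ of the Maxwell--Boltzmann distribution proposed by Izumida and Okuda.
This order is optimal, and we determine the leading correction, including the violation of the Clausius equality.
We also obtain the limiting efficiency at maximum power of the Carnot cycle exactly, at every temperature difference.
Its sharp bounds lie outside both low-dissipation bounds.
\end{abstract}

\maketitle

\section{Introduction}

A heat engine that delivers power must exchange heat across finite temperature differences.
Endoreversible thermodynamics~\cite{CA,R} supposes that this exchange is the only loss.
The working substance then has temperatures $T_h$ and $T_c$ of its own while it touches reservoirs at $\TR_h>\TR_c$, and the absorbed heats and the efficiency obey
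\begin{equation}
\frac{Q_h}{T_h}+\frac{Q_c}{T_c}=0,\qquad \eta=1-\frac{T_c}{T_h}.\label{endo}
\end{equation}
With constant thermal conductances, Curzon and Ahlborn (CA) found the efficiency at maximum power $\eta^*=1-\sqrt{1-\eta_{\rm C}}$, where $\eta_{\rm C}=1-\TR_c/\TR_h$.
Later work treated other heat-transfer laws~\cite{CY,WT}, linear response~\cite{VB} and stochastic engines~\cite{SS}.
For low-dissipation engines one has~\cite{EKLV}
\begin{equation}
\frac{\eta_{\rm C}}2\le\eta^*\le\frac{\eta_{\rm C}}{2-\eta_{\rm C}},\label{LD}
\end{equation}
and beyond that regime there are general formulas for $\eta^*$ through order $\eta_{\rm C}^2$~\cite{ST,I26}.

Izumida and Okuda (IO)~\cite{IO} gave Eq.~(\ref{endo}) a molecular meaning for a two-dimensional gas.
They assumed that weak coupling to the reservoir keeps the gas in local equilibrium with uniform density and temperature.
They then identified a Maxwell--Boltzmann distribution with a linear flow profile, built an endoreversible cycle on it, and calculated $\eta^*$ analytically for a small temperature difference.
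The assumption was tested by simulation, as are the closures in other gas--piston models~\cite{IO08,CPV,SH}.
Microscopic derivations of the CA engine exist for a weakly damped Brownian particle~\cite{DKL,CCFQ}, on which the bath acts everywhere.
A gas is heated and pushed only at its boundary, and its own collisions must restore equilibrium.

The rigorous results that we know for the Boltzmann equation with moving or heated walls do not cover such an engine.
They concern small wall oscillations~\cite{DZ}, small variations of the wall temperature~\cite{DWZ,Me}, or a free piston near equilibrium~\cite{CDL}.
In an engine the volume and the temperature change by finite factors, and the gas stays a finite distance from equilibrium with the wall.

Here we prove that the distribution of IO follows from the Boltzmann equation at weak coupling, with an error bound that holds for all times and for any cycle made of constant-speed strokes.
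We show that the bound has the optimal order and find the first correction.
We then solve the maximum-power problem of IO at an arbitrary temperature difference.

Section~\ref{model} defines the model and presents the limit cycle and its first correction.
Section~\ref{carnot} treats the Carnot cycle and its efficiency at maximum power.
Section~\ref{disc} discusses the scope of the results.
The appendices prove the theorem of Sec.~\ref{model}.

\section{Kinetic model}\label{model}

\subsection{Hard-sphere gas between thermal wall and piston}

We set the particle mass and $k_{\rm B}$ to one and count extensive quantities per particle.
The gas fills $0<x<l(t)$ in a $d$-dimensional cylinder, $d\ge2$.
Its distribution $F(t,x,v)$ has unit integral over $x$ and $v=(v_1,v_\perp)$.
All distributions are taken to be isotropic in $v_\perp$, so they satisfy specular reflection at the side walls.
The Boltzmann equation is
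\begin{gather}
\partial_tF+v_1\partial_xF=\cC(F,F),\qquad \cC(f,g)=\cC^+(f,g)-f\,\nu[g],\label{BE}\\
\cC^+(f,g)=\chi\iint|(v-v_*)\cdot\omega|\,f(v')g(v_*')\,\dd\omega\,\dd v_*,\qquad
\nu[g]=\chi\iint|(v-v_*)\cdot\omega|\,g(v_*)\,\dd\omega\,\dd v_*.\nonumber
\end{gather}
Here $\omega$ is a unit vector, and $v',v_*'$ arise from $v,v_*$ by exchanging their components along $\omega$.
The constant $\chi>0$ is proportional to the inverse Knudsen number, which does not change when the piston moves.

The piston has velocity $u=\dd l/\dd t$ and reflects particles elastically, $v_1\to2u-v_1$.
The wall at $x=0$ thermalizes an incident particle at temperature $\TR$ with probability $\alpha$ and otherwise reflects it specularly.
Let $\bar v=(-v_1,v_\perp)$ and $M_T(v)=(2\pi T)^{-d/2}e^{-|v|^2/2T}$. For $v_1>0$ this Maxwell condition reads
\begin{equation}
F(0,v)-F(0,\bar v)=\alpha\,\cD F,\qquad
\cD F\equiv\sqrt{\frac{2\pi}{\TR}}\,M_{\TR}(v)\int_{v_1'<0}|v_1'|F(0,v')\,\dd v'-F(0,\bar v).\label{wall}
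\end{equation}
The coefficient $\alpha$ replaces the fraction $L_{\rm th}/L$ of the wall that is thermalizing in Ref.~\cite{IO}.

A \emph{cycle} is a finite sequence of strokes that returns $l>0$ to its initial value and is repeated periodically.
In each stroke $\TR$ is constant, the duration is proportional to $1/\eps$, and
\begin{equation}
u=\eps U,\qquad\alpha=\eps a
\end{equation}
with constants $U$ and $a\ge0$. At least one stroke has $a>0$.
The limit $\eps\to0$ is not the reversible limit: the conductance decreases together with the speed, so the temperature difference across the wall stays finite.

\subsection{Energy balance and temperature equation}

We introduce the variables
\begin{equation}
\xi=\frac xl,\qquad c=v-\xi u\,e_1,\qquad \dd s=\frac{\dd t}{l},\qquad f=lF.
\end{equation}
Within a stroke, Eq.~(\ref{BE}) becomes
\begin{equation}
\cT f=uf+\cC(f,f),\qquad \cT\equiv\partial_s+c_1\partial_\xi-uc_1\partial_{c_1},\label{f}
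\end{equation}
in which $l$ no longer appears.
The boundary conditions are Eq.~(\ref{wall}) at $\xi=0$ and $f(1,c)=f(1,\bar c)$.
When $u$ jumps by $\Delta u$ between strokes, $F$ is continuous, so $f(\xi,c)$ is replaced by $f(\xi,c+\xi\Delta u\,e_1)$.
In the slow time $\sigma=\eps s$ the cycle is independent of $\eps$, and $\dd\ln l=U\dd\sigma$.

Write $\av g=\int_0^1\dd\xi\int\dd c\,g$, and define the kinetic temperature and the wall energy flux by
\begin{equation}
\Theta[f]=\frac1d\av{|c|^2f},\qquad q[f]=\int_{c_1>0}c_1\frac{|c|^2}2\,\cD f\,\dd c.
\end{equation}
The absorbed heat is $\dd Q=a\,q[f]\,\dd\sigma$.
Multiplying Eq.~(\ref{f}) by $|c|^2$ and integrating gives the exact balance
\begin{equation}
\frac{\dd\Theta[f]}{\dd\sigma}=\Lambda[f]\equiv\frac2d\Big(a\,q[f]-U\av{c_1^2f}\Big).\label{bal}
\end{equation}
If $f$ were $M_T$, it would reduce to $\dd T/\dd\sigma=\Lambda[M_T]$, that is,
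\begin{equation}
\frac d2\frac{\dd T}{\dd\sigma}=A\sqrt T\,(\TR-T)-UT,\qquad A\equiv\frac{(d+1)\,a}{2\sqrt{2\pi}}.\label{ode}
\end{equation}
For $d=2$ and $\alpha=L_{\rm th}/L$ this is the temperature equation of IO, with the same conductance.

Regard Eq.~(\ref{ode}) as an equation for $\dd\ln T/\dd\sigma$.
The derivative of its right-hand side with respect to $\ln T$ is $-(A/d)(\TR/\sqrt T+\sqrt T)\le-2A\sqrt{\TR}/d$.
The period map therefore contracts $\ln T$ at least by the factor
\begin{equation}
\mu=\exp\Big(-\frac2d\oint A\sqrt{\TR}\,\dd\sigma\Big)<1,\label{mu}
\end{equation}
and there is exactly one positive periodic solution $T(\sigma)$. We abbreviate $M=M_{T(\eps s)}(c)$.

\subsection{Velocity distribution on the limit cycle}

Let $\jp c=(1+|c|^2)^{1/2}$ and $\|g\|=\sup_{\xi,c}\jp c^k|g|$, where the large exponent $k$ depends only on $d$ and is fixed in Appendix~\ref{appA}.
By a solution we mean a function of bounded norm that satisfies the equation integrated along trajectories.

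\begin{theorem}
Fix $d\ge2$, $\chi>0$ and a cycle. There are constants $\eps_0,\rho,C>0$ such that the following holds for $0<\eps<\eps_0$.

(a) The Boltzmann equation has a nonnegative solution $f_\eps$ with $\av{f_\eps}=1$, which has the period of the cycle and satisfies
\begin{equation}
\|f_\eps(s)-M_{T(\eps s)}\|\le C\eps\qquad\text{for all }s.\label{main}
\end{equation}

(b) Every initial state with $\av{f(0)}=1$ and $\|f(0)-M_{T(0)}\|\le\rho$ generates a global solution, and $\|f(s)-f_\eps(s)\|\le C[(1+\mu)/2]^j$ during the $j$th period.

The constants are uniform over compact families of cycles with a fixed number of strokes.
\end{theorem}

The proof occupies Appendices~\ref{appA}--\ref{appC}.
In the original variables, $M/l$ has uniform density, uniform temperature and mean velocity $ux/l$.
It is the distribution of IO.

The bound includes the boundary values.
Hence $\Theta[f_\eps]=T+O(\eps)$, and the pressure on the piston obeys $pV=2\int_{c_1>0}c_1^2f_\eps(1,c)\,\dd c=T+O(\eps)$.
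For bounded $f\ge0$, integrating $1+\ln y$ from $M$ to $f$ gives $|f\ln f-M\ln M|\le C\jp c^2|f-M|$.
Thus the Boltzmann entropy is
\begin{equation}
-\iint F\ln F\,\dd x\,\dd v=S+\text{const}+O(\eps),\qquad S\equiv\ln(lT^{d/2}).
\end{equation}
Equation~(\ref{ode}) says that $a\,q[M]\,\dd\sigma=T\dd S$. The heat absorbed in any part of a period is therefore
\begin{equation}
Q=\int T\,\dd S+O(\eps).\label{TdS}
\end{equation}
This is endoreversibility, with the temperature, pressure, entropy and heat all calculated from a solution of the Boltzmann equation.

An exact version holds for a single isothermal stroke.
The proof does not use the return of $l$, so it applies to one stroke with $a>0$ continued in $s$.
Time translates of $f_\eps$ are then also periodic solutions, and part (b) forces $f_\eps$ to be independent of $s$.
On this self-similar solution the Boltzmann entropy is $\ln l+\text{const}$.
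By Eq.~(\ref{bal}), the heat is exactly the entropy change times the constant temperature $\av{c_1^2f_\eps}$.

\subsection{Leading departure from local equilibrium}\label{corr}

Let $\cL g=\cC(g,M)+\cC(M,g)$, and decompose
\begin{equation}
f_\eps=M+\eps\,(\theta_\eps\,\partial_TM+\phi_\eps),\qquad\av{\phi_\eps}=\Theta[\phi_\eps]=0.
\end{equation}
By Eq.~(\ref{main}), the number $\theta_\eps(\sigma)$ and the norm $\|\phi_\eps(\sigma)\|$ are uniformly bounded.
By Eq.~(\ref{bal}), so is $\dd\theta_\eps/\dd\sigma=\Lambda[\partial_TM]\theta_\eps+\Lambda[\phi_\eps]$.
Substitution in Eq.~(\ref{f}) gives
\[
\cT\phi_\eps-\cL\phi_\eps=Z+O(\eps\jp c^{1-k}),\qquad Z\equiv U\partial_{c_1}(c_1M)-\frac{\dd T}{\dd\sigma}\partial_TM,
\]
and the jump of $\phi_\eps$ at the wall is $a\cD M+O(\eps\jp c^{-k})$.
The derivatives with respect to $\sigma$ and $c_1$ in $\cT$ carry a factor $\eps$.
Any weak-$*$ limit $\phi(\sigma,\xi,c)$ of $\phi_\eps$ therefore solves, for almost every $\sigma$, the stationary linear problem
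\begin{equation}
\begin{gathered}
c_1\partial_\xi\phi-\cL\phi=Z,\qquad \av\phi=\Theta[\phi]=0,\\
\phi(0,c)-\phi(0,\bar c)=a\cD M\ \ (c_1>0),\qquad\phi(1,c)=\phi(1,\bar c).
\end{gathered}\label{cell}
\end{equation}
The difference of two solutions of finite norm vanishes by Lemma~\ref{liou} of Appendix~\ref{appB}.
So this problem has exactly one such solution, and the whole family $\phi_\eps$ converges weakly to it.
Testing the equation with $(1-\xi)\psi(\sigma,c)$ expresses the wall values through bulk integrals, so these also converge weakly.

At a switch, $\Theta[f_\eps]$ jumps by $\av{(\xi^2\Delta u^2-2\xi c_1\Delta u)f_\eps}/d=O(\eps^2)$.
Variation of constants and $\mu<1$ then show that $\theta_\eps$ tends to the periodic solution of $\dd\theta/\dd\sigma=\Lambda[\partial_TM]\theta+\Lambda[\phi]$.
This refines Eq.~(\ref{TdS}) to
\begin{equation}
Q=\int T\,\dd S+\eps\int a\,q[\theta\,\partial_TM+\phi]\,\dd\sigma+o(\eps).\label{Q1}
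\end{equation}

The mass and energy moments of $Z$ are $0$ and $-a\,q[M]$, and both fluxes vanish at the piston. Hence
\begin{equation}
\int c_1\phi\,\dd c=0,\qquad\int c_1\frac{|c|^2}2\phi\,\dd c=(1-\xi)A\sqrt T\,(\TR-T).\label{flux}
\end{equation}
The first identity confirms the profile $ux/l$ up to $o(\eps)$, in the sense of averages over $\sigma$ and $\xi$.
The second gives a heat flux of order $\eps$ inside the gas, whereas a Maxwell--Boltzmann distribution carries none.
While heat is exchanged, no local equilibrium distribution can therefore approximate $f_\eps$ to $o(\eps)$, whatever its density, velocity and temperature profiles.
The order in Eq.~(\ref{main}) is optimal.

Finally, let $Y=c_1^2-|c|^2/d$.
Equation~(\ref{bal}) can be written as $\dd Q=(d/2)\,\dd\Theta+(\Theta+\eps\av{Y\phi_\eps})\,\dd\ln l$.
Dividing by $\Theta$ and integrating over a period yields
\begin{equation}
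\oint\frac{\dd Q}{\Theta}=\eps\oint\frac UT\av{Y\phi}\,\dd\sigma+o(\eps).\label{claus}
\end{equation}
On an adiabatic stroke $Z=-(U/T)YM$, and by uniqueness $\phi$ is independent of $\xi$ and proportional to $U$.
The first step in the proof of Lemma~\ref{liou}, with the source $Z$ added, gives $|\phi|\le CM^{3/4}$.
The integrand in Eq.~(\ref{claus}) is then $\av{\phi\,\cL\phi/M}=-\zeta(T)U^2$, with $\zeta(T)>0$ by Eq.~(\ref{gap}).
This is the viscous loss.

\section{Endoreversible Carnot cycle}\label{carnot}

\subsection{Design of cycle}

We use the design of IO, extended to $d$ dimensions.
By Eq.~(\ref{ode}), $z=lT^{d/2}$ is constant when $a=0$.
Fix two adiabats $z_1<z_2$ and the wall coefficients $A_h,A_c>0$, and choose working temperatures in the triangle
\begin{equation}
\TR_c<T_c<T_h<\TR_h.\label{tri}
\end{equation}
The stroke in contact with reservoir $i=h,c$ runs between the lengths $z_1T_i^{-d/2}$ and $z_2T_i^{-d/2}$ with $U_i=A_i(\TR_i-T_i)/\sqrt{T_i}$.
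It lasts
\begin{equation}
t_i=\frac{z_2-z_1}{\eps}\,r_i(T_i),\qquad r_i(T)\equiv\frac1{A_iT^n|\TR_i-T|},\qquad n\equiv\frac{d-1}2.
\end{equation}
Two constant-speed adiabatic strokes of durations $\gamma t_h$ and $\gamma t_c$, with $\gamma>0$, close the cycle.
The curve made of these isotherms and adiabats is a periodic solution of Eq.~(\ref{ode}), so it is the $T(\sigma)$ of the theorem.

\subsection{Efficiency and power}

Let $\Delta S=\ln(z_2/z_1)$.
Equation~(\ref{TdS}) gives $Q_h=T_h\Delta S+O(\eps)$ and $Q_c=-T_c\Delta S+O(\eps)$.
The work is exactly $Q_h+Q_c$, because $f_\eps$ is periodic.
The efficiency and the power of the gas are thus
\begin{equation}
\eta=1-\frac{T_c}{T_h}+O(\eps),\qquad
P=\frac{\eps\,\Delta S}{(1+\gamma)(z_2-z_1)}\,\frac{T_h-T_c}{r_h+r_c}+O(\eps^2),\label{etaP}
\end{equation}
uniformly on compact subsets of the triangle~(\ref{tri}).

In Eq.~(\ref{claus}) the isothermal contributions do not depend on $\gamma$, while the adiabatic ones are negative and proportional to $1/\gamma$.
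The coefficient of $\eps$ therefore vanishes for at most one $\gamma$.
For every other $\gamma$ the Clausius equality is violated at exactly first order.

\subsection{Efficiency at maximum power}

The function $(T_h-T_c)/(r_h+r_c)$ is positive in the triangle and tends to zero on its boundary, so it has an interior maximum.
At a stationary point,
\begin{equation}
r_h'=-r_c'=\frac{r_h+r_c}{T_h-T_c}.\label{stat}
\end{equation}
Define $T_0=(r_cT_h+r_hT_c)/(r_h+r_c)$. It lies between $T_c$ and $T_h$ and satisfies
\begin{equation}
\frac{T_h-T_0}{r_h}=\frac{T_0-T_c}{r_c}=\frac{T_h-T_c}{r_h+r_c}.\label{T0}
\end{equation}
Equation~(\ref{stat}) now reads $r_i'=r_i/(T_i-T_0)$.
Equivalently, $T_i$ is a stationary point of $|T-T_0|/r_i(T)=A_iT^n(\TR_i-T)(T-T_0)$ between $T_0$ and $\TR_i$.

The positive stationary points of $T^n(x-T)(T-y)$ solve
\begin{equation}
(n+2)T^2-(n+1)(x+y)T+nxy=0.\label{quad}
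\end{equation}
The left-hand side equals $x(x-y)$ at $T=x$ and $y(y-x)$ at $T=y$.
Only the larger root lies between $x$ and $y$, and it is
\begin{equation}
m(x,y)=\frac{(n+1)(x+y)+\sqrt{(x+y)^2+n(n+2)(x-y)^2}}{2(n+2)}.\label{mean}
\end{equation}
Let $\Phi(x,y)=m^n(x-m)(m-y)$ be the corresponding maximum value.
Then $T_i=m(\TR_i,T_0)$, and Eq.~(\ref{T0}) gives the exact parametric solution
\begin{equation}
\eta^*=1-\frac{m(\TR_c,T_0)}{m(\TR_h,T_0)},\qquad
\frac{A_h}{A_c}=\frac{\Phi(\TR_c,T_0)}{\Phi(\TR_h,T_0)},\qquad
P^*=\frac{\eps\,\Delta S\,A_h\Phi(\TR_h,T_0)}{(1+\gamma)(z_2-z_1)}.\label{emp}
\end{equation}

As $T_0$ goes from $\TR_c$ to $\TR_h$, the maximum $\Phi(\TR_c,T_0)$ increases strictly from zero and $\Phi(\TR_h,T_0)$ decreases strictly to zero.
Each $A_h/A_c\in(0,\infty)$ therefore determines one $T_0$, and the maximizer is unique.
Since Eq.~(\ref{etaP}) is uniform, the result carries over to the gas itself.
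On any compact subset of the triangle that contains this maximizer, cycles whose power is within $o(\eps)$ of the supremum have efficiency $\eta^*+o(1)$ and power $P^*+o(\eps)$.

Next we show that $\eta^*$ decreases strictly with $A_h/A_c$.
Equation~(\ref{quad}) is equivalent to $(n+1-nx/m)(n+1-ny/m)=1$.
Both factors are positive, since $m\ge\min(x,y)$.
Call them $b$ and $1/b$, so that $1/(n+1)<b<n+1$. Then
\begin{equation}
\frac yx=\frac{n+1-1/b}{n+1-b},\qquad
\frac{\partial\ln m}{\partial\ln y}=\left[1+\frac{n+1-b}{b\,[(n+1)b-1]}\right]^{-1}.
\end{equation}
Both expressions increase with $b$.
Because $T_0/\TR_c>T_0/\TR_h$, the ratio $m(\TR_c,T_0)/m(\TR_h,T_0)$ increases with $T_0$, which proves the claim.
It follows that
\begin{equation}
1-\frac{\bar m}{\TR_h}<\eta^*<1-\frac{\TR_c}{\bar m},\qquad\bar m\equiv m(\TR_h,\TR_c),\label{bounds}
\end{equation}
and that every value in this interval occurs for exactly one $A_h/A_c$.

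Replacing $\bar m$ by the arithmetic mean of the reservoir temperatures would give the low-dissipation bounds~(\ref{LD}).
By Eq.~(\ref{mean}), $\bar m$ is strictly larger than that mean.
At every temperature difference, sufficiently asymmetric walls therefore violate either one of the bounds~(\ref{LD}).
For example, as $\eta_{\rm C}\to1$ the lower bound in Eq.~(\ref{bounds}) tends to $2/(d+3)$, which is less than $1/2$.

For small $\eta_{\rm C}$, we have $m\simeq(x+y)/2+n(x-y)^2/[4(x+y)]$ and $T_0/\TR_h=1-\eta_{\rm C}/(1+\sqrt{A_h/A_c})+O(\eta_{\rm C}^2)$. Thus
\begin{equation}
\eta^*=\frac{\eta_{\rm C}}2+\frac{\eta_{\rm C}^2}8\left[1+\frac{d+1}2\,\frac{\sqrt{A_c}-\sqrt{A_h}}{\sqrt{A_c}+\sqrt{A_h}}\right]+O(\eta_{\rm C}^3).\label{exp}
\end{equation}
This agrees with the general second-order formula of Ref.~\cite{I26}, evaluated for $Q_i/t_i\propto T_i^{n+1}(\TR_i-T_i)$.
IO maximized the lowest-order approximation to the power and obtained the Schmiedl--Seifert form~\cite{SS}, whose expansion has $1$ in place of $(d+1)/2$.
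That form gives the quadratic term of this cycle correctly only when $A_h=A_c$.

\section{Discussion and summary}\label{disc}

The closest mathematical analogue of our theorem concerns homoenergetic flows, where a gas without walls follows a Maxwellian of changing temperature~\cite{JNV,K}.
Our proof uses the smallness of the gain term in polynomially weighted norms~\cite{AEP,GMM,DL} and the iterated Duhamel formula~\cite{V,G}.
Two features make these tools fit the engine.
A polynomial weight dominates the wall Maxwellian at any temperature ratio.
Moreover, a hard sphere has a collision probability per crossing of the cylinder that is bounded below, however fast it moves.
The wall is therefore a perturbation of order $\alpha$ at all velocities.

The results have definite limits.
They start from the Boltzmann equation, not from the dynamics of finitely many particles.
The thermalizing fraction is spread uniformly over the wall, whereas IO concentrate it on a short strip.
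The attraction of the limit cycle is local.
The constants come from a compactness argument, so they are not explicit, and we do not claim that they are uniform in the Knudsen number.
As in Ref.~\cite{IO}, the power is maximized over the two isothermal speeds with the adiabats fixed.

In summary, the local equilibrium distribution and the endoreversible efficiency are consequences of the Boltzmann equation at weak wall coupling.
Their error is of first order in the coupling, with the leading terms given by Eqs.~(\ref{cell})--(\ref{claus}).
The limiting efficiency at maximum power is Eq.~(\ref{emp}) at any temperature difference, and its exact range is Eq.~(\ref{bounds}).

\appendix

\section{Estimates of the collision operator}\label{appA}

In the appendices $T$ stays in a compact subinterval of $(0,\infty)$, and all constants are uniform there.
Put $M=M_T$, $w=\jp c^{-k}$ and $\nu=\nu[M]$.
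Then $\nu_0\jp c\le\nu\le C\jp c$ for some $\nu_0>0$, and $\nu\ge\chi|c|\int|\omega_1|\dd\omega$ by Jensen's inequality.
Write $\cL=\cK-\nu$, where
\[
\cK g=\cC^+(g,M)+\cC^+(M,g)-M\nu[g].
\]
Let $\cK_+$ be the same operator with the last sign reversed, so that $|\cK g|\le\cK_+|g|$.
Estimates of the following type are known~\cite{AEP,GMM}. We include a proof that covers every $d\ge2$.

\begin{lemma}\label{coll}
There are $k=k(d)>d+4$ and $R,C>0$ such that:

(i) $\cC^+(w,w)+w\nu[w]+\cK_+w\le C\jp cw$;

(ii) $\cK_+w\le\nu w/8$ for $|c|\ge R$;

(iii) $\cK_+M^{3/4}\le CM^{3/4}$;

(iv) $\cK$ has a kernel $\kappa_T(c,c')$, and $(T,c)\mapsto\kappa_T(c,\cdot)\jp\cdot w$ is continuous into $L^1$.
\end{lemma}

\begin{proof}
Write $c=p\omega+c^\omega$ with $c^\omega\perp\omega$.
A collision exchanges the components along $\omega$, so
\begin{equation}
\cC^+(f,g)=\chi\int\dd\omega\int_{\mathbb R}|p-p'|f(p'\omega+c^\omega)\,\dd p'\int_{\omega^\perp}g(p\omega+y)\,\dd y.\label{fact}
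\end{equation}
Parts (i) and (iii) are immediate for $|c|\le1$.
For $|c|\ge1$, split the sphere into the belt $|p|\le|c|/\sqrt2$ and the remaining caps.
For integrands that depend only on $|p|$ and $|c^\omega|$,
\begin{equation}
\dd\omega\le C_d|c|^{-1}\dd p\ \ \text{(belt)},\qquad
\dd\omega\le C_d|c|^{1-d}|c^\omega|^{d-2}\dd|c^\omega|\ \ \text{(caps)}.\label{ang}
\end{equation}

(i) For $f=g=w$, the product of the inner integrals in Eq.~(\ref{fact}) is at most $C\jp p^{d-k}\jp{c^\omega}^{2-k}$.
By Eq.~(\ref{ang}), each region contributes at most $C\jp c^{1-k}$.
The other terms follow from $\nu[w]\le C\jp c$ and $M\le Cw$.

(ii) Let $|c|\to\infty$.
In $\cC^+(w,M)$ the $y$ integral is the one-dimensional Maxwellian $M^{(1)}(p)$, so the region $|p|>|c|^{1/2}$ contributes less than any power of $|c|$.
Elsewhere the $p'$ integral is at most $[2/(k-2)+o(1)]|c|^{2-k}$.
In $\cC^+(M,w)$ the region $|c^\omega|>|c|^{1/2}$ is negligible in the same way.
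Elsewhere the product of the inner integrals is $M^{(d-1)}(c^\omega)[I_k+o(1)]|c|^{d-k}$, where $I_k=\int_{\mathbb R^{d-1}}\jp y^{-k}\dd y$.
The term $M\nu[w]$ has Gaussian decay. Altogether,
\[
\cK_+w\le\chi C_d\Big[\frac2{k-2}+I_k+o(1)\Big]|c|^{1-k}.
\]
Since $I_k\to0$ as $k\to\infty$, we can choose $k$ and then $R$.

(iii) By Eq.~(\ref{fact}), the two gain terms are at most $CM^{3/4}\int\jp p(e^{-p^2/8T}+e^{-|c^\omega|^2/8T})\dd\omega$.
This integral is bounded by Eq.~(\ref{ang}). The remaining term is at most $C\jp cM$.

(iv) With $y=c'-c$, Eq.~(\ref{fact}) gives
\[
\frac{\kappa_T}\chi=\frac{2M^{(1)}(c\cdot y/|y|)}{|y|^{d-2}}
+\frac1{|y|}\int_{\omega\perp y}\!\dd\omega\int|p-p'|M(p'\omega+c^\omega)\,\dd p'-M(c)\int|y\cdot\omega|\,\dd\omega.
\]
For fixed $y\ne0$ this is continuous in $(T,c)$.
For bounded $c$ its modulus is at most $C(|y|^{2-d}+|y|^{-1}+|y|)$.
Dominated convergence in $y$ and the continuity of translations in $L^1$ complete the proof.
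\end{proof}

\section{Relaxation under slow driving}\label{appB}

Consider on $0\le s\le s_1$ the linear problem
\begin{equation}
\cT g=\cL g+G,\qquad g|_{\xi=0}(c)-g|_{\xi=0}(\bar c)=B\ \ (c_1>0),\qquad g|_{\xi=1}(c)=g|_{\xi=1}(\bar c),\label{lin}
\end{equation}
where $u$ is constant, $k|u|\le\nu_0/4$, and $T$ may depend on $s$.
We unfold $g$ to the circle $\xi\in\mathbb R/2\mathbb Z$ by $g(-\xi,\bar c)=g(\xi,c)$ and extend $B$ evenly in $c_1$.
The boundary conditions then become the source $|c_1|B\,\delta(\xi)$.
The total momentum on the circle vanishes by symmetry.

A time $\tau$ before reaching $(s,\xi,c)$, a trajectory has velocity $c^\tau=(e^{u\tau}c_1,c_\perp)$ and position $\xi^\tau=\xi-c_1\int_0^\tau e^{u\tau'}\dd\tau'$.
Let $E(\tau)=\exp[-\int_0^\tau\nu(s-\tau',c^{\tau'})\dd\tau']$, and let $\tau_i$ be the times at which the trajectory crosses the wall.
The integrated form of Eq.~(\ref{lin}) is
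\begin{equation}
g(s,\xi,c)=E(s)g(0,\xi^s,c^s)+\int_0^sE(\tau)(\cK g+G)(s-\tau,\xi^\tau,c^\tau)\,\dd\tau+\sum_iE(\tau_i)B(s-\tau_i,c^{\tau_i}).\label{duh}
\end{equation}
Incident and emitted wall values are the values just before and just after a crossing.

We have $E(\tau)w(c^\tau)\le E(\tau)^{1/2}w(c)$ and $\int\nu E^{1/2}\dd\tau\le2$.
Between two crossings the trajectory travels a distance $2$, and $\nu\ge\nu_0|c_1|$.
Hence $\sum_iE(\tau_i)^{1/2}\le(1-e^{-\nu_0})^{-1}$.
Write $\|\cdot\|_\infty=\sup_{0\le s\le s_1}\|\cdot\|$.
Splitting $\cK g$ at $|c|=R$ and using Lemma~\ref{coll}(ii), we bound the norm of the right-hand side of Eq.~(\ref{duh}) by
\begin{equation}
\tfrac14\|g\|_\infty+C\min(1,s_1)\sup_{s,\,\xi,\,|c|\le R}|\cK g|+CD,\qquad
D\equiv\|g(0)\|+\|G/\nu\|_\infty+\|B\|_\infty.\label{basic}
\end{equation}

We also use the spectral gap of the hard-sphere operator~\cite{BM}.
In $\mathcal H=L^2(\dd c/M)$, the operator $\cL$ is symmetric, and its null space is spanned by $M$, the components of $cM$, and $|c|^2M$.
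With $\Pi$ the orthogonal projection on this space, there is $\lambda_0>0$ such that
\begin{equation}
(g,\cL g)_{\mathcal H}\le-\lambda_0\|(1-\Pi)g\|_{\mathcal H}^2.\label{gap}
\end{equation}

\begin{lemma}\label{liou}
Let $T$ be constant. Suppose that $|g|\le Cw$ and that $\partial_sg+c_1\partial_\xi g=\cL g$ holds in the sense of distributions on the circle for all $s<0$.
If the total mass, momentum and energy of $g$ vanish, then $g=0$.
\end{lemma}

\begin{proof}
We first obtain Gaussian decay.
Since $g$ is bounded, $g=\mathcal S\cK g$, where $\mathcal SG=\int_0^\infty e^{-\nu\tau}G(s-\tau,\xi-c_1\tau,c)\,\dd\tau$.
By Lemma~\ref{coll}(ii) and (iii), for large $R'$ the operator $\mathcal S1_{|c|>R'}\cK$ is a contraction in both norms $\sup|g|/w$ and $\sup|g|/M^{3/4}$.
The remainder $\mathcal S1_{|c|\le R'}\cK g$ is bounded and has compact support in $c$.
Summing the Neumann series gives $|g|\le CM^{3/4}$.

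Each Fourier coefficient $g_K$, $K\in\pi\mathbb Z$, solves $\partial_sg_K=-iKc_1g_K+\cL g_K$ and is therefore a bounded Lipschitz curve in $\mathcal H$.
By Eq.~(\ref{gap}), its norm is nonincreasing and $\int_{-\infty}^0\|(1-\Pi)g_K\|_{\mathcal H}^2\,\dd s<\infty$.
Since $\Pi$ has finite rank, there are $s_j\to-\infty$ such that $g_K(s_j+\cdot)$ converges in $L^2(0,1;\mathcal H)$ to a curve $g_\infty$ in the null space.
The equation gives $g_\infty(s)=e^{-iKc_1s}g_\infty(0)$.
For $K\ne0$, this stays in the null space only if it vanishes.
For $K=0$, it vanishes by the hypothesis on the moments.
A nonincreasing norm that tends to zero as $s\to-\infty$ is identically zero.
\end{proof}

\begin{lemma}\label{decay}
There are $\delta,\lambda,C>0$, independent of $s_1$, with the following property.
If $|u|\le\delta$, $|\dd T/\dd s|\le\delta$, and a solution of Eq.~(\ref{lin}) has $\av g=\Theta[g]=0$ at all times, then
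\begin{equation}
\|g(s_1)\|\le Ce^{-\lambda s_1}\|g(0)\|+C\|G/\nu\|_\infty+C\|B\|_\infty.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to show that $\|g\|_\infty\le CD$.
That bound can then be applied to $e^{\lambda s}g$, whose additional source $\lambda e^{\lambda s}g$ is absorbed for small $\lambda$.

Suppose that the bound fails.
Then there are solutions $g_j$ with $\|g_j\|_\infty=1$, while $D_j$, $u_j$ and $\sup|\dd T_j/\dd s|$ tend to zero.
By Eq.~(\ref{basic}), there are points $(s_j,\xi_j,c_j)$ with $|c_j|\le R$ at which $|\cK g_j|$ is bounded away from zero.
Shift time so that $s_j=0$.
Before the initial time, extend $g_j$ by zero and $T_j$ by a constant.
Along a subsequence, $\xi_j$, $c_j$ and $T_j(0)$ converge, and $g_j/w$ converges weakly-$*$ in $L^\infty$ on $s<0$.
The sources, including the jump at the initial time, tend to zero.
The limit therefore satisfies the hypotheses of Lemma~\ref{liou}, and it is zero.

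Inserting Eq.~(\ref{duh}) into $\cK g_j$ gives
\begin{equation}
\cK g_j(0,\xi_j,c_j)=O(D_j)+\int_0^\infty\!\dd\tau\iint\Psi_j\,\frac{g_j}w\big(-\tau,\xi_j-c_1'\vartheta_j(\tau),c''\big)\,\dd c'\dd c''.\label{twice}
\end{equation}
Here $\vartheta_j(\tau)=\int_0^\tau e^{u_j\tau'}\dd\tau'\to\tau$, and
\[
\Psi_j(\tau,c',c'')=\kappa_{T_j(0)}(c_j,c')\;E_j(\tau)\,\kappa_{T_j(-\tau)}(c'^{\,\tau},c'')\,w(c'').
\]
For fixed $(\tau,c')$, the product of the last three factors converges in $L^1(\dd c'')$ by Lemma~\ref{coll}(iv).
Its norm there is at most $Ce^{-\nu_0\tau/2}\jp{c'}w(c')$ by Lemma~\ref{coll}(i).
Applying Lemma~\ref{coll}(iv) to the first factor and using dominated convergence, we find that $\Psi_j$ converges in $L^1(\dd\tau\,\dd c'\dd c'')$.

Since $|g_j/w|\le1$, we may replace $\Psi_j$, with an arbitrarily small error, by a fixed continuous function with compact support in $\tau>0$.
Now change variables from $c_1'$ to $X=\xi_j-c_1'\vartheta_j(\tau)$ and integrate over $c_\perp'$.
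The integral pairs $(g_j/w)(-\tau,X,c'')$ with uniformly convergent functions that have a common compact support.
It tends to zero by weak-$*$ convergence.
Thus Eq.~(\ref{twice}) tends to zero, contrary to the choice of the points.
\end{proof}

\section{Existence and stability of the limit cycle}\label{appC}

\emph{Local solution.}
Within a stroke, $h=f-M$ solves Eq.~(\ref{lin}) with
\begin{equation}
G=uh+\cC(h,h)+\eps Z,\qquad B=\alpha\cD h+\alpha\cD M.\label{GB}
\end{equation}
We have $\|\cD g\|\le C\|g\|$ because $M_{\TR}\le Cw$, and $\|\cC(g,\tilde g)/\nu\|\le C\|g\|\|\tilde g\|$ by Lemma~\ref{coll}(i).
By Eq.~(\ref{basic}), the right-hand side of Eq.~(\ref{duh}) has Lipschitz constant at most $\frac14+C(s_1+\rho_1+\eps)$ on the ball $\|h\|_\infty\le\rho_1$.
Fix $s_1$ and $\rho_1$ so that this is below $\frac12$ for small $\eps$.
Small data then have a unique solution in that ball for a time $s_1$, or until the stroke ends, and $\|h\|_\infty\le C(\|h(0)\|+\eps)$.
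Since $k>d+4$, we may take moments, so mass is conserved and Eq.~(\ref{bal}) holds.

\emph{Positivity.}
Let $f(0)\ge0$, and let $f_-$ be the negative part of $f$.
Integrate Eq.~(\ref{f}) along trajectories with the damping rate $\nu[f]-u$, which is at least $3\nu/4$ for small $\rho_1$ and $\eps$.
The gain term is at least $-\cK_+f_--C\rho_1\|f_-\|\nu w$.
A wall collision increases $f_-$ by at most $C\eps\|f_-\|w$.
The estimates that led to Eq.~(\ref{basic}) give $\|f_-\|_\infty\le[\frac14+C(s_1+\rho_1+\eps)]\|f_-\|_\infty$.
With $s_1$ and $\rho_1$ small enough, this forces $f\ge0$.

\emph{Bound over one period.}
Let $g$ be either $h$ or the difference $h-\tilde h$ of two solutions, all of zero mass.
Set $\iota=1$ in the first case and $\iota=0$ in the second.
Assume for now that $\|h\|,\|\tilde h\|\le\rho_1$ up to a time $s$ in the first period, and define
\[
H(s)=\sup_{s'\le s}\|g(s')\|,\qquad g^\perp=g-\Theta[g]\,\partial_TM.
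\]
The function $g^\perp$ has zero mass and energy.
Subtracting Eq.~(\ref{ode}) from Eq.~(\ref{bal}), or subtracting two copies of Eq.~(\ref{bal}), gives
\begin{equation}
\frac{\dd\Theta[g]}{\dd s}=\eps\Lambda[\partial_TM]\,\Theta[g]+\eps\Lambda[g^\perp].\label{slow}
\end{equation}
Consequently $\|\cT(\Theta[g]\partial_TM)\|\le C\eps H$.
Also $\cL\partial_TM=0$, and $\partial_TM$ is even in $c_1$.
So $g^\perp$ solves Eq.~(\ref{lin}) with sources that satisfy
\[
\|G/\nu\|+\|B\|\le C(\rho_1+\eps)H+C\iota\eps.
\]

A switch shifts $c_1$ by $O(\eps)$ and preserves mass.
It changes $\Theta[g]$ by at most $C\eps(H+\iota\eps)$, and the new value of $\|g^\perp\|$ is at most $C\|g^\perp\|+C\eps(H+\iota)$.
Applying Lemma~\ref{decay} to each of the finitely many strokes in turn, and integrating Eq.~(\ref{slow}), we obtain
\begin{align}
\|g^\perp(s)\|&\le Ce^{-\lambda s}\|g(0)\|+C(\rho_1+\eps)H(s)+C\iota\eps,\label{fast}\\
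|\Theta[g(s)]|&\le C\|g(0)\|+C\eps H(s)+C\iota\eps^2+C\eps\int_0^sH(s')\,\dd s'.
\end{align}
The constants do not depend on $\rho_1$, so for small $\rho_1$ and $\eps$ the terms proportional to $H(s)$ can be absorbed.
Since $\eps s$ is bounded over a period, Gronwall's inequality gives
\begin{equation}
H(s)\le C(\|g(0)\|+\iota\eps).\label{H}
\end{equation}
If $\|h(0)\|$ and $\eps$ are sufficiently small compared with $\rho_1$, this bound lets us repeat the local construction until the period ends.
The provisional assumption is thereby justified.

\emph{Contraction of the period map.}
On functions of zero mass, use the equivalent norm $N(g)=|\Theta[g]|+\|g^\perp\|$, with $T=T(0)$.
Let $N(h(0)),N(\tilde h(0))\le\rho$ and $g=h-\tilde h$.
By Eq.~(\ref{H}), we may replace $\rho_1$ by $C(\rho+\eps)$ in Eq.~(\ref{fast}).
The period $s_{\rm p}$ is proportional to $1/\eps$, so
\[
\|g^\perp(s_{\rm p})\|+\eps\int_0^{s_{\rm p}}\|g^\perp\|\,\dd s\le C(\rho+\eps)\|g(0)\|.
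\]
The multiplier $\exp\oint\Lambda[\partial_TM]\dd\sigma$ of Eq.~(\ref{slow}) is the derivative of the period map of Eq.~(\ref{ode}) at its fixed point, so it is at most $\mu$.
Variation of constants, including the jumps at the switches, now gives
\begin{equation}
N(g(s_{\rm p}))\le[\mu+C(\rho+\eps)]\,N(g(0)).
\end{equation}

Choose $\rho$, and then $\eps_0$, so that the bracket is at most $(1+\mu)/2$.
By Eq.~(\ref{H}), the period map sends $h=0$ to a point of norm $O(\eps)$.
For small $\eps$ it is therefore a contraction of the ball $N\le\rho$ into itself, and its fixed point has norm $O(\eps)$.
Equation~(\ref{H}) extends this bound over the whole period, which proves Eq.~(\ref{main}).
The periodic solution is nonnegative because it is the limit of the iterates that start from $f=M_{T(0)}$.
Part (b) follows from the contraction and Eq.~(\ref{H}), after reducing $\rho$ to pass from $N$ to $\|\cdot\|$.

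The cycle enters the constants only through the number of strokes and through bounds on $|U|$, $a$, $T^{\pm1}$, $(\TR)^{\pm1}$, $(\eps s_{\rm p})^{\pm1}$ and $(1-\mu)^{-1}$.
This gives the stated uniformity and completes the proof of the theorem. \hfill$\square$

\end{document}
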